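# The maximum diagonal product at bounded rank, from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lavi determined the largest diagonal product of a stochastic matrix of rank at most $k$, and all matrices attaining it. We derive both the bound and the equality cases from a single identity. The proof uses only elementary determinants, the AM–GM inequality and the convexity of $t\log t$. A variant of the identity also gives the equality cases for complex matrices.

## 1. The theorem and its known proofs

Let $1\le k\le n$ and write $n=qk+s$ with $0\le s<k$. Let $J_t$ be the $t\times t$ matrix with all entries $1/t$, and put

$$
J_{n,k}=J_q^{\oplus(k-s)}\oplus J_{q+1}^{\oplus s},
\qquad
D_{n,k}=q^{-q(k-s)}(q+1)^{-(q+1)s}.
$$

For a permutation $\sigma$ of $[n]=\{1,\dots,n\}$, let $d_\sigma(A)=\prod_i a_{i,\sigma(i)}$. Let $\Pi_\sigma$ be the permutation matrix with ones in the positions $(i,\sigma(i))$.

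**Theorem 1** (Lavi [2, Theorem 1.1]). *Let $A$ be a nonnegative $n\times n$ matrix of rank at most $k$, and let $\sigma$ be a permutation of $[n]$.*

1. *If $A$ is row or column stochastic, then $d_\sigma(A)\le D_{n,k}$. Equality holds exactly when*
$$
A=P^{\mathsf T}J_{n,k}P\,\Pi_\sigma \tag{1}
$$
*for a permutation matrix $P$. Every such matrix has rank $k$.*

2. *In general, let $R$ be the product of the row sums of $A$, and $C$ the product of its column sums. Then*
$$
d_\sigma(A)\le D_{n,k}\min\{R,C\}. \tag{2}
$$
*A zero row or column gives equality. Otherwise, let $A^{\rm row}$ and $A^{\rm col}$ be obtained by dividing each row, respectively each column, by its sum. If $R<C$, equality holds exactly when $A^{\rm row}$ has the form (1). If $C<R$, it holds exactly when $A^{\rm col}$ has that form. If $R=C$, it holds exactly when both have that form, and either condition implies the other.*

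### Previous work

The theorem was conjectured in [1]. As noted in [2], the bound for $k=n-1$ follows from Ostrowski's nonsingularity criterion [5], and the bound for $k\mid n$ follows from the trace inequality of Fan and Hoffman [4]. I know of two proofs of the general bound, both by Lavi.

The first proof [2] replaces $A$ by a column-normalized matrix of "peak rows". It bounds the Frobenius norm of that matrix above by a column-filling lemma and below by singular values. It then applies a logarithmic inequality, proved by calculus on each interval $[1/(t+1),1/t]$. For equality, it uses the singular value decomposition to obtain a symmetric idempotent, classifies that idempotent, and recovers $A$ from it.

The second proof [3] starts from a packing theorem for vectors in normed spaces. That theorem is proved by choosing a partition of the vectors, and a sign or phase for each vector, to maximize the absolute determinant of the group sums. A majorization theorem then gives the bound, even for complex matrices [3, Corollary 5.1]. The equality cases are not obtained there: they "remain separate results" [3, §1.5]. To my knowledge, [2] is therefore the only proof of the whole of Theorem 1.

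### What is borrowed and what is new

I take from [3, §2] the idea of maximizing the determinant of group sums, and the calculation of the effect of moving one vector. The intermediate inequality (6) below is a version of [3, Corollary 3.2]. Everything used is proved here.

The new ingredient is identity (3). It writes the slack in each group exactly, as a sum of nonnegative terms weighted by the entries of $A$. It has three consequences.

- **The equality cases take one paragraph.** This is the main simplification. None of the steps of [2] listed above is needed.
- **The bound needs less than in [3].** We maximize over plain colourings and use one kind of move. Signs, the sign-change argument, norms and the majorization theorem are not needed.
- **The complex equality cases follow too.** These are left unclassified in [3]. They are settled in Section 4, which is not part of the proof of Theorem 1.

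## 2. The identity

Let $A$ be row stochastic of rank $r$, with columns $v_1,\dots,v_n$. Their sum is the all-ones vector $\mathbf 1$. Extend $\mathbf 1$ to a basis of the column space by appending $r-1$ of the columns, and compute determinants in this basis.

A *colouring* is any map $\chi:[n]\to[r]$. Define

$$
w_\beta=\sum_{l:\ \chi(l)=\beta}v_l\quad(\beta\in[r]),
\qquad
\Delta(\chi)=\det(w_1,\dots,w_r).
$$

Call $\chi$ *optimal* if it maximizes $\Delta$. Giving the appended columns the colours $2,\dots,r$, and all other columns colour $1$, yields $\Delta=1$. So an optimal colouring has $\Delta>0$. In particular, its vectors $w_1,\dots,w_r$ form a basis of the column space, and its $r$ colour classes are nonempty.

Let $\chi_{jl}$ be the colouring obtained from $\chi$ by giving $j$ the colour of $l$.

**Lemma 2.** *If $F$ is a colour class of an optimal colouring $\chi$, then*

$$
\boxed{\;1-\sum_{j\in F}a_{jj}
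=\sum_{j\in F}\sum_{l=1}^n a_{jl}\left(1-\frac{\Delta(\chi_{jl})}{\Delta(\chi)}\right),\;}
\tag{3}
$$

*and every term on the right is nonnegative.*

*Proof.* Let $F$ have colour $\alpha$, and expand $v_j=\sum_\beta x_{\beta,j}\,w_\beta$. Then

$$
\sum_{j\in F}x_{\alpha,j}=1,
\qquad
a_{jj}=\sum_{l}a_{jl}\,x_{\chi(l),j}.
\tag{4}
$$

The first equation compares coefficients of $w_\alpha$ in $\sum_{j\in F}v_j=w_\alpha$. The second is the $j$th entry of the expansion of $v_j$.

Giving $j\in F$ a colour $\beta\ne\alpha$ replaces $w_\alpha,w_\beta$ by $w_\alpha-v_j,\ w_\beta+v_j$ and leaves the other sums unchanged. Expressing the new sums in the basis $w_1,\dots,w_r$ shows that $\Delta$ is multiplied by

$$
\det\begin{pmatrix}1-x_{\alpha,j}&x_{\alpha,j}\\-x_{\beta,j}&1+x_{\beta,j}\end{pmatrix}
=1-x_{\alpha,j}+x_{\beta,j}.
\tag{5}
$$

The last expression is also the correct factor when $\beta=\alpha$. Since row $j$ sums to one, (4) shows that the inner sum in (3) is

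$$
\sum_l a_{jl}\,\bigl(x_{\alpha,j}-x_{\chi(l),j}\bigr)=x_{\alpha,j}-a_{jj}.
$$

Summing over $j\in F$ gives (3). The terms are nonnegative because $a_{jl}\ge0$ and $\chi$ is optimal. ∎

## 3. Proof of Theorem 1

First let $A$ be row stochastic of rank $r\le k$, and let $\sigma$ be the identity.

**The bound.** By Lemma 2,

$$
\sum_{j\in F}a_{jj}\le1
\quad\text{for every class $F$ of every optimal colouring.}
\tag{6}
$$

Fix an optimal colouring $\chi$. Let $t_1,\dots,t_k$ be its class sizes, padded with zeros if $r<k$, and put $0^0=1$. Then

$$
\prod_{j=1}^n a_{jj}\ \le\ \prod_{\beta=1}^k t_\beta^{-t_\beta}\ \le\ D_{n,k}.
\tag{7}
$$

The first inequality is AM–GM in each class. For the second, recall that $t\log t$ is strictly convex on $[0,\infty)$. If two sizes differ by at least two, moving one unit from the larger to the smaller therefore strictly increases the middle product. Among lists of $k$ nonnegative integers with sum $n$, that product is thus largest exactly when $k-s$ entries equal $q$ and $s$ entries equal $q+1$. Its value is then $D_{n,k}$.

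**Equality.** Suppose equality holds throughout (7). Then $\chi$ has $k-s$ classes of size $q\ge1$ and $s$ classes of size $q+1$, and $a_{jj}=1/t$ on each class of size $t$. The left side of (3) vanishes for every class, so $\chi_{jl}$ is optimal whenever $a_{jl}>0$. For such a pair, the class $G$ of $l$ must contain $j$. Otherwise $G\cup\{j\}$ would be a class of the optimal colouring $\chi_{jl}$ with diagonal sum $1+a_{jj}>1$, contrary to (6). Hence, after a simultaneous permutation of rows and columns, $A$ is block diagonal with one stochastic block for each class. There are $k$ blocks and $\operatorname{rank}A\le k$, so each block has rank one and therefore identical rows. A block of size $t$ has diagonal entries $1/t$, so it is $J_t$. Thus $A=P^{\mathsf T}J_{n,k}P$.

Conversely, $P^{\mathsf T}J_{n,k}P$ is doubly stochastic, has rank $k$, and has diagonal product $D_{n,k}$.

**Other diagonals and column-stochastic matrices.** The main diagonal of $A\Pi_\sigma^{\mathsf T}$ has product $d_\sigma(A)$. Apply the case just proved to this matrix, or to its transpose if $A$ is column stochastic. Since $P^{\mathsf T}J_{n,k}P$ is symmetric, equality in either case means $A\Pi_\sigma^{\mathsf T}=P^{\mathsf T}J_{n,k}P$, which is (1). This proves part 1.

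**The homogeneous form.** A zero row or column makes both sides of (2) zero. Otherwise $A^{\rm row}$ is row stochastic, $A^{\rm col}$ is column stochastic, both have the rank of $A$, and

$$
d_\sigma(A)=R\,d_\sigma(A^{\rm row})=C\,d_\sigma(A^{\rm col}).
$$

If $R\le C$, then (2) and its equality condition are part 1 for $A^{\rm row}$. If $C\le R$, they are part 1 for $A^{\rm col}$. If $R=C$, both descriptions apply, so the two conditions are equivalent. This proves part 2. ∎

## 4. Addendum: equality for complex matrices

The inequality in the next theorem is due to Lavi [3, Corollary 5.1]. The equality statement appears to be new.

**Theorem 3.** *Let $A$ be a complex $n\times n$ matrix of rank at most $k$, with $\sum_l|a_{jl}|=1$ for every $j$. Then $\prod_j|a_{jj}|\le D_{n,k}$. Equality holds exactly when $A=UP^{\mathsf T}J_{n,k}PV$ for a permutation matrix $P$ and diagonal unitary matrices $U,V$.*

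*Proof.* Multiply the rows by scalars of modulus one so that every $a_{jj}\ge0$. Put $r=\operatorname{rank}A$ and fix a basis of the column space. As in [3], give each index $l$ a colour $\chi(l)\in[r]$ and a phase $\theta_l$ with $|\theta_l|=1$. Put

$$
w_\beta=\sum_{l:\ \chi(l)=\beta}\theta_lv_l,
\qquad
\Delta=\det(w_1,\dots,w_r).
$$

Since $A\ne0$, some choice of phases has $\sum_l\theta_lv_l\ne0$. Using this vector in place of $\mathbf 1$, the construction in Section 2 gives a colouring with $\Delta\ne0$. By compactness, $|\Delta|$ attains a positive maximum. Take any maximizing choice of colours and phases, and expand $v_j=\sum_\beta x_{\beta,j}w_\beta$. For the class $F$ of colour $\alpha$, equations (4) become

$$
\sum_{j\in F}\theta_jx_{\alpha,j}=1,
\qquad
a_{jj}=\sum_l\theta_la_{jl}\,x_{\chi(l),j}.
$$

For $j\in F$ and $a_{jl}\ne0$, let $\Delta_{jl}$ be the determinant obtained by giving $j$ the colour $\chi(l)$ and the phase $\eta=\theta_la_{jl}/|a_{jl}|$. Then

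$$
\Delta_{jl}/\Delta=1-\theta_jx_{\alpha,j}+\eta\,x_{\chi(l),j}.
$$

If the colour changes, this is the calculation in (5). If it does not, only $w_\alpha$ changes, by $(\eta-\theta_j)v_j$, and the formula follows from linearity. Combining these equations gives

$$
1-\sum_{j\in F}a_{jj}
=\sum_{j\in F}\ \sum_{l:\ a_{jl}\ne0}|a_{jl}|\left(1-\frac{\Delta_{jl}}{\Delta}\right).
$$

Since $|\Delta_{jl}|\le|\Delta|$, each term on the right has nonnegative real part, and that real part vanishes only if $\Delta_{jl}=\Delta$. So (6) holds for every maximizing choice, and (7) follows.

At equality, every choice defining a $\Delta_{jl}$ is again maximizing. The argument of Section 3 then shows that, up to simultaneous permutation, $A$ is a direct sum of rank-one blocks with the same sizes as those of $J_{n,k}$. A block of size $t$ has diagonal entries $1/t$.

Write such a block as $yz^{\mathsf T}$. Its absolute row sums are equal, so $|y_i|$ is constant, and we may scale so that $|y_i|=1$. The diagonal then gives $|z_i|=1/t$. Thus the block is $\operatorname{diag}(y)\,J_t\,\operatorname{diag}(tz)$, with both diagonal factors unitary. The converse is immediate. ∎

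## References

[1] Y. Lavi, *The permanent and diagonal products on the set of nonnegative matrices with bounded rank*, arXiv:1808.00016 (2018).

[2] Y. Lavi, *The maximum diagonal product of a stochastic matrix of bounded rank*, arXiv:2611.01763 (2026).

[3] Y. Lavi, *Vector packing and sharp bounds for matrices of bounded rank*, arXiv:2612.02539 (2026).

[4] K. Fan and A. J. Hoffman, *Lower bounds for the rank and location of the eigenvalues of a matrix*, National Bureau of Standards Applied Mathematics Series **39** (1954), 117–130.

[5] A. Ostrowski, *Über die Determinanten mit überwiegender Hauptdiagonale*, Comment. Math. Helv. **10** (1937), 69–96.
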